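\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Eighth and tenth post-Newtonian coefficients of circular compact binaries from an exact solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conservative dynamics of two nonspinning compact bodies is known through the sixth post-Newtonian (6PN) order. We show that, for circular orbits, the coefficient of highest self-force order at every even PN order is governed by a uniformly accelerated configuration, whose action we evaluate exactly. After removing the radiative part of this action, we obtain the gauge invariant potential-region coefficients at 8PN (fourth self-force order) and at 10PN (fifth self-force order). Both are finite rational numbers. The same argument extends the 3PN binding energy to all PN orders for the three highest powers of the symmetric mass ratio. The formulas reproduce known terms from 2PN through 6PN, including the $\pi^2$ term of third self-force order.
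\end{abstract}

\maketitle

\begin{flushleft}
PACS Number(s): 04.25.Nx, 04.20.Jb
\end{flushleft}

The phase of the gravitational waves from an inspiralling binary is computed from the energy of its circular orbits, so the accuracy of analytic templates depends on how far this energy is known. With $c=1$, $M=m_1+m_2$, $\nu=m_1m_2/M^2$ and orbital frequency $\Omega$, we write its integer post-Newtonian (PN) orders as
\begin{equation}
E=M-\frac{M\nu x}{2}\sum_{n\ge0}e_nx^n,\qquad x=(GM\Omega)^{2/3}.
\end{equation}

Itoh and Futamase \cite{IF} obtained $e_3$ without undetermined parameters, in agreement with dimensional regularization \cite{3PN}. The 4PN order was completed in \cite{4PN} and the 5PN order in \cite{BDG,BMMS,PR}. The 6PN order, largely determined in \cite{BDG}, has recently been computed in \cite{AF,Fang,Liu}. From 4PN on, one separates the potential region from the radiation region \cite{regions}. The former is defined without ambiguity in dimensional regularization. The conservative part of the latter depends on a prescription from 5PN on.

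Beyond 6PN the invariant information is partial. It includes the first self-force order \cite{KOW}, scattering through $G^5$ \cite{Bern}, logarithmic terms \cite{logs}, and the term $\nu^n$ of $e_n$ \cite{Foffa}. The potential between two masses held at rest is known to much higher order \cite{static,Liu}, but it depends on the coordinates and does not fix an observable by itself. By mass polynomiality \cite{Damour}, the $p$th self-force order first brings new information at $2p$PN and $G^{2p+1}$, that is, at $2p$ loops. To our knowledge, this information has not been obtained for any $p>3$.

In this paper we obtain it for $p=4$ and $p=5$ in the potential region; the result is Eq.~(\ref{main}). The idea is that these coefficients survive when the rotation of the binary is switched off and its common acceleration is kept. What remains is Bondi's pair of a positive and a negative mass, which is an exact solution \cite{Bondi,IK}. The closest earlier observations are that one 6PN term of order $\nu^3$ isolates the response to a common acceleration \cite{Liu}, and that a Weyl metric helps in computing the static potential \cite{Monteiro}. The use of vanishing total four-momentum has a precedent in the Wick--Cutkosky model \cite{WC}.

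Below, we first bring the action of circular motion to a normal form. We then evaluate the action of the exact solution and subtract its radiative part. Finally, we compare with known results and give the binding energy. As in the works cited above, we use formal perturbation series, dimensional regularization in $4+\varepsilon$ dimensions, and expansion by regions. We normalize $G$ so that the Newtonian potential is $-Gm_1m_2/r^{1+\varepsilon}$.

Consider two point particles on circular orbits, not necessarily obeying the equations of motion. In the frame carried by their midpoint the flat metric is
\begin{equation}
ds^2=-(1+a\xi^1)^2d\tau^2+(d\vec\xi+\vec\omega\times\vec\xi\,d\tau)^2 .
\end{equation}
The particles are at rest at $\xi^1=\pm r/2$ on the first axis, and $\vec\omega$ is perpendicular to that axis. If the midpoint has speed $v_0$, then $\omega=\Omega/(1-v_0^2)$ and $|a|=v_0\omega$.

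In the potential region all momenta are of order $1/r$, and $a$ and $\omega$ are treated as perturbations. Diagrams containing only one of the masses are scaleless. Dimensional analysis and reflection symmetry therefore give the action per unit $\tau$ as
\begin{equation}
L_\tau=-m_1N_1-m_2N_2+\frac{Gm_1m_2}{r^{1+\varepsilon}}\,f(g_1,g_2,ar,\omega^2r^2).
\label{Ltau}
\end{equation}
Here $N_{1,2}^2=(1\pm ar/2)^2-\omega^2r^2/4$, $g_A=Gm_A/r^{1+\varepsilon}$, and $f=1+\cdots$ is a power series. The same series describes circular motion ($\omega>|a|$) and uniform acceleration ($\omega=0$), for masses of either sign.

The masses can be removed from $f$ by redefining the positions \cite{DS}. Give weight one to each of $g_A$, $ar$ and $\omega r$. Displace the particles along the axis by $rg_2P_1$ and $rg_1P_2$, where the $P_A$ are polynomials of weight $n-1$. Every new term contains $Gm_1m_2$, so the form (\ref{Ltau}) is preserved, and $f$ changes by
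\begin{equation}
-P_1[ar+(1+\varepsilon)g_2]-P_2[ar-(1+\varepsilon)g_1]
\end{equation}
plus terms of weight greater than $n$. By induction on $n$, we can eliminate $g_1$ and $g_2$ while respecting the exchange of the bodies. Since the exchange reverses $a$, the resulting $f$ depends only on $a^2r^2$ and $\omega^2r^2$.

Let the speeds in the center of mass frame be $\sin\vartheta_A$, with $\vartheta_{1,2}=\alpha\pm\beta$. Define
\begin{equation}
t=\tan^2\alpha,\qquad B=\tan^2\beta,\qquad X=-tB,\qquad V=t(1+B).
\end{equation}
From $\Omega r=2\sin\alpha\cos\beta$ and $v_0=|\cos\alpha\sin\beta|$ we find
\begin{equation}
a^2r^2=-\frac{4X}{(1+V)^2},\qquad
\omega^2r^2=\frac{4V(1+V+X)}{(1+V)^2}.
\end{equation}
These relations are invertible as power series, so we may put $f=e^{\Lambda(X,V)}(1+V+X)/\sqrt{1+V}$. The action per unit inertial time then takes the normal form
\begin{equation}
L=-m_1\cos\vartheta_1-m_2\cos\vartheta_2
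+\frac{Gm_1m_2\Omega}{r^{\varepsilon}\sin2\alpha}\,e^{\Lambda},
\qquad
\Lambda=\sum_{p+l\ge1}c_{p,l}X^pV^l .
\label{normal}
\end{equation}
The equations of circular motion are $\partial L/\partial\vartheta_A=0$. At every PN order the interaction is bilinear in the masses, as it is in the charges in Schild's electromagnetic binary \cite{Schild}.

The stationary value of $L$ is $\Omega J-E$, where $J$ is the angular momentum. On a Newtonian orbit, $V=x/4$ and $X=(4\nu-1)x^2/16$. Thus $c_{p,l}$ first appears at the PN order $n=2p+l$, where for $\varepsilon=0$ it contributes
\begin{equation}
\Delta e_n=-\frac{2(2n-1)}{3\cdot4^n}\,(4\nu-1)^p\,c_{p,l}.
\label{de}
\end{equation}
These contributions are linearly independent. Hence the $c_{p,l}$ are gauge invariant, and they are exactly the independent data of the potential part of $E(x)$. The coefficient of highest self-force order at $2p$PN is $c_{p,0}$. It collects the static term $G^{2p+1}(m_1m_2)^{p+1}$ and the terms that mix with it under changes of gauge.

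To isolate $c_{p,0}$, we set $\omega=0$ and take
\begin{equation}
m_1=me^{-\delta/2},\qquad m_2=-me^{\delta/2},\qquad 0<\delta\ll1 .
\label{masses}
\end{equation}
Then $V=0$ and $X=-(ar/2)^2$. Let $K_0$ be the stationary value of $-L_\tau/a$. For $\varepsilon=0$,
\begin{equation}
-\frac{L_\tau}{a}=\frac{M+(m_1-m_2)ar/2}{a}+\frac{Gm^2(1+X)}{ar}\,e^{\Lambda(X,0)} .
\end{equation}
Varying $a$ at fixed $ar$ gives $ar=2\tanh(\delta/2)$, and therefore
\begin{equation}
K_0=\frac{Gm^2}{\sinh\delta}\,e^{\Lambda(X,0)},\qquad X=-\tanh^2\frac\delta2 .
\label{K0}
\end{equation}
At this stationary point $Gm/r\sim ar\sim\delta$, so it lies in the domain of the expansion. For general $\varepsilon$, the relation between the Taylor coefficients of $K_0$ and the $c_{p,0}$ is triangular and regular at $\varepsilon=0$. If $K_0$ is finite to some order, so are the $c_{p,0}$.

Now we compute the full stationary value $K$, with all regions included. We put $G=1$ for this purpose. The spacetime is static and axisymmetric,
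\begin{equation}
ds^2=-e^{2U}d\theta^2+e^{-2U}\left[e^{2k}(d\rho^2+dz^2)+\rho^2d\varphi^2\right],
\end{equation}
where $\theta$ is the rapidity, $U$ is harmonic, $k_{,\rho}=\rho(U_{,\rho}^2-U_{,z}^2)$ and $k_{,z}=2\rho U_{,\rho}U_{,z}$. Following \cite{IK}, we add two Schwarzschild rods to the Rindler potential:
\begin{equation}
U=U_0+U_s,\qquad e^{2U_0}=R_0+z,\qquad U_s=-\int\frac{\sigma\,dz'}{R_{z'}},
\end{equation}
with $R_{z'}^2=\rho^2+(z-z')^2$. In terms of $\lambda=\ln z'$, we take $\sigma=\pm1/2$ on $|\lambda\mp\delta|<\eta$. The Komar masses of the rods are $\mu_{1,2}=\pm e^{\pm\delta}\sinh\eta$.

Let $\hat U$ be the potential of all sources other than a given rod. The rod needs no strut if $\hat U$ has the same value at its two ends. Its horizon then has area $16\pi\mu^2e^{-2\hat U}$ and surface gravity $e^{2\hat U}/4\mu$ \cite{GH}. Its mass and redshift are thus $m_A=\mu_Ae^{-\hat U}$ and $Z_A=e^{\hat U}$. These expressions are analytic in $\mu_A$, and they also define the body of negative mass.

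On the two rods we have, respectively,
\begin{equation}
e^{2\hat U}=2z\,\frac{z-e^{-\delta-\eta}}{z-e^{-\delta+\eta}},\qquad
e^{2\hat U}=2z\,\frac{e^{\delta-\eta}-z}{e^{\delta+\eta}-z}.
\end{equation}
Both balance conditions reduce to $\sinh^2\delta=e^{2\eta}\sinh(\delta+\eta)\sinh(\delta-\eta)$, whose solution is
\begin{equation}
e^{2\eta}=1+S,\qquad S\equiv4\sinh^2\delta .
\label{balance}
\end{equation}
It follows that $Z_{1,2}^2=2e^{\pm3\delta-\eta}$, and that the masses have the form (\ref{masses}) with $m^2=\sinh\eta\sinh^2\delta$. Moreover $U_s$ vanishes at the origin. The Euclidean section with period $2\pi$ is therefore regular at the acceleration horizon, and its action is $2\pi K$.

The first law \cite{firstlaw} states that $\partial K/\partial m_A=Z_A$. Since $K$ is homogeneous of degree two in the masses, $2K=\mu_1+\mu_2=2\sinh\eta\sinh\delta$. Restoring $G$, we obtain
\begin{equation}
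K=\frac{Gm^2}{\sinh\delta}=\frac{2Gm_1^2m_2^2}{m_2^2-m_1^2}.
\label{exact}
\end{equation}
As a check, differentiating this expression returns each $Z_A$ separately.

Equation (\ref{exact}) holds to all orders. It has a simple meaning in terms of $\gamma=(E^2-m_1^2-m_2^2)/2m_1m_2$. At $E=0$ we have $\gamma=\cosh\delta$, and the rotation becomes a boost with $J^2=-K^2$. Thus the Kepler-like law $J^2(1-\gamma^2)=G^2m_1^2m_2^2$ is exact at zero total energy.

One cannot yet conclude that $\Lambda(X,0)=0$, because $K$ also contains radiation modes, with momenta of order $a$. Let $K_L$ be the part with $L$ such modes. Seen from the distance $1/a$, the pair is a single source of strength $M/a\sim mr\sim K$. Each radiation mode therefore costs a factor $GKa^{2+\varepsilon}\sim\delta^{3+\varepsilon}$. The radiative integrals give $|a|^{L(3+\varepsilon)}$ times integer powers of $a$, and the exchange of the bodies reverses $a$ and $\delta$. Hence
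\begin{equation}
K_L=m\left(\frac{Gm}{\delta}\right)^{1/(1+\varepsilon)}\delta^{L(3+\varepsilon)}\times(\text{power series in }\delta^2).
\label{KL}
\end{equation}
At even relative orders through $\delta^{10}$, only $K_0$ and $K_2$ contribute.

To these orders the point particles represent black holes. Indeed, the static tidal couplings of a Schwarzschild black hole that are quadratic or cubic in the curvature vanish \cite{Love}. Quartic couplings need not vanish \cite{Bucciotti}, but they start at 11PN. Time-dependent and magnetic tides are absent at $\omega=0$. So the sum of the $K_L$ tends to (\ref{exact}) as $\varepsilon\to0$. Poles canceling between $K_0$ and $K_2$ would leave $\ln\delta$ in that sum. Since (\ref{exact}) has no logarithm, both are finite.

The two parts can be separated by their dependence on the dimension. By Eq.~(\ref{KL}), at fixed $m$ and to the orders considered,
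\begin{equation}
\partial_\varepsilon K\big|_{\varepsilon=0}=(K+2K_2)\ln\delta+(\text{terms without }\ln\delta).
\label{log1}
\end{equation}
We shall evaluate the left hand side from the four-dimensional solution alone.

In $4+\varepsilon$ dimensions the circle of $\varphi$ becomes a sphere of dimension $1+\varepsilon$ and radius $\Sigma$. With $N=e^U$, the terms of the scalar curvature that depend explicitly on $\varepsilon$ are
\begin{equation}
-2(1+\varepsilon)\frac{\nabla\cdot(N\nabla\Sigma)}{N\Sigma}
+\varepsilon(1+\varepsilon)\frac{1-|\nabla\Sigma|^2}{\Sigma^2},
\end{equation}
where $\nabla$ refers to the metric of the $(\rho,z)$ plane. The action is stationary, so only its explicit dependence on $\varepsilon$ matters. At $\varepsilon=0$ the field equations make both the scalar curvature and $\nabla\cdot(N\nabla\Sigma)$ vanish. With $\Sigma=\rho e^{-U}$ and $G=1$, this leaves
\begin{equation}
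\partial_\varepsilon K\big|_{\varepsilon=0}=-\frac18\int d\rho\,dz
\left[\frac{e^{2k}-1}{\rho}+2U_{,\rho}-\rho\,(U_{,\rho}^2+U_{,z}^2)\right]+\cdots .
\label{FH}
\end{equation}
The dots are terms localized on the bodies. They depend only on $m_A$ and the local tidal fields, and contain no $\ln\delta$. The integral converges on the axis and at infinity. A logarithm can thus arise only at distances between $m$ and $r$ from either body, or between $r$ and $1/a$ from the pair. Each of these ranges has logarithmic length $\ln(1/\delta)$.

Near a body we use prolate coordinates, $\rho^2=\mu^2(\hat x^2-1)(1-\hat y^2)$ and $z-z_{\rm center}=\mu\hat x\hat y$. The integrand of (\ref{FH}), with its measure, becomes
\begin{equation}
\mu\,d\hat x\,d\hat y\left[\frac{e^{2\hat k}}{1-\hat y^2}
-(\hat x^2-1)\Big(\frac1{\hat x+1}-\hat U_{,\hat x}\Big)^2
-(1-\hat y^2)\Big(\frac{\hat y}{1-\hat y^2}+\hat U_{,\hat y}\Big)^2\right],
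\end{equation}
where $\hat k$ is $k$ minus its Schwarzschild value. At each order of the tidal expansion, $\hat U$ and $\hat k$ are polynomials in $\hat x$ and $\hat y$. The only term that is not polynomial in $\hat x$ is then $2\mu/(\hat x+1)$, and the logarithm has the coefficient $4\mu$. The two bodies together give $K\ln\delta$ in (\ref{FH}), which is the first term of (\ref{log1}). Consequently
\begin{equation}
K_2=\mathcal A/16,
\label{K2}
\end{equation}
where $\mathcal A$ is the coefficient of the logarithm of the integral in the outer range.

To find $\mathcal A$, we split $k=k_0+k_1+k_2$ by degree in $\sigma$, and introduce
\begin{equation}
\chi=\ln R_0,\qquad b=\tfrac12(1-z/R_0),\qquad s=\sinh\tfrac12(\chi-\lambda),\qquad D=s^2+b .
\end{equation}
Integrating the equations for $k$ gives $e^{2k_0}=1-b$ and
\begin{equation}
k_1=\int\frac{\sigma s\,d\lambda}{\sqrt D},\qquad
k_2=-\iint\frac{\sigma\sigma'\,d\lambda\,d\lambda'}{4\sinh^2\frac12(\lambda-\lambda')}
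\left[1-\frac{ss'+b\cosh\frac12(\lambda-\lambda')}{\sqrt{DD'}}\right].
\end{equation}
The measure is $e^{2k_0}d\rho\,dz/\rho=e^\chi d\chi\,db/2b$, and the outer range is $\delta^2\ll\chi^2+4b\ll1$. The first term of (\ref{FH}) therefore contributes to $\mathcal A$ the $b^0$ term of $\int d\chi\,e^\chi(e^{2k_1+2k_2}-1)$, expanded in that range.

Consider the powers of $\sigma$ in turn. In the linear term we may replace $s/\sqrt D$ by its sign, which gives $-4\int\sigma e^\lambda d\lambda=-4(\mu_1+\mu_2)$. This cancels the logarithm from $2U_{,\rho}$, which integrates to $-2\int U_s\,dz$ along the axis. The last term of (\ref{FH}) gives no logarithm, since its linear part is a divergence and its quadratic part decays too fast. For even powers of $\sigma$, the relevant part of the integrand is odd in $\chi$ and drops out. Each further power of $\sigma$ costs a factor $\eta\delta\sim\delta^3$. Up to relative order $\delta^{12}$ in $K$, only the cubic term $4k_1k_2+\frac43k_1^3$ remains.

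We first replace the rods by points of weight $\pm\eta$ at $\lambda=\pm\delta$, labeled by $\pm$. The cubic term is then $\eta^3(I_+-I_-)$, where $I_-$ is $I_+$ with $\delta\to-\delta$. With $C_-=\cosh\frac12(\chi+\delta)$,
\begin{align}
I_+={}&\Big(\frac{16}3+\frac4{\sinh^2\delta}\Big)\frac{s_+}{\sqrt{D_+}}
-\frac{b}{\sqrt{D_+}}\left[\frac{4s_+}{3D_+}+\frac{(1-b)s_+}{2D_+^2}\right]\nonumber\\
&+\frac{b}{\sqrt{D_+}}\left[\frac{2C_-/\sinh\delta-\frac72s_+}{D_-}-\frac{s_+C_-^2}{2D_-^2}\right].
\end{align}
The first term and its partner in $I_-$ are treated like the linear term, and give $-4\sinh\delta$ times the constant in parentheses. The other terms vanish on the axis, so each may be expanded about $\chi=\delta$. The second gives $-\frac43e^\delta$, by $\int_{-\infty}^\infty bs^2(s^2+b)^{-5/2}ds=\frac23$.

For the third we put $D_+=R^2$, so that $db/2\sqrt{D_+}=dR$ and $D_-=R^2+s_-^2-s_+^2$. We expand in $1/R$ and integrate over $|s_+|<R$. The coefficient of $dR/R$ follows from the rule $s_+^{2i}R^{-2i-2}ds_+\to2/(2i+1)=2\int_0^1w^{2i}dw$. Resumming, a term $P/D_-^n$ in the bracket contributes
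\begin{equation}
2\int_0^1dw\,w^{2n-2}\oint\frac{d\chi}{2\pi i}\,
\frac{e^\chi s_+P}{[(1-w^2)s_+^2+w^2s_-^2]^n}.
\end{equation}
The integrand is rational in $e^\chi$, and the contour encloses all its finite poles in that variable. We take the residue at infinity. With $\kappa=e^{2\delta}-1$ and $Q=1+\kappa w^2$, the third term gives
\begin{equation}
2e^\delta\!\int_0^1\!dw\left[\frac4Q+\frac{6/\kappa-2}{Q^2}+\frac{2+2/\kappa}{Q^3}\right]
=\frac1{4\sinh\delta}\left[15e^{2\delta}\!\int_0^1\!\frac{dw}Q+18e^{-2\delta}-1\right].
\end{equation}
Adding all the terms of $I_+-I_-$, we find
\begin{align}
\mathcal A_{\rm points}
&=\frac{\eta^3}{4\sinh\delta}\left[15\int_0^1\frac{2+S(1-w^2)}{1+Sw^2(1-w^2)}\,dw-30-6S\right]\nonumber\\
&=-\frac{32}{21}\eta^3\sinh^3\delta\left[1-\frac{18}{143}S+\frac{48}{2431}S^2+O(S^3)\right].
\label{Apt}
\end{align}
The terms of order $1/\delta$ and $\delta$ have canceled, as they must for a cubic functional of a dipole.

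It remains to restore the length of the rods. In the outer range the source enters only through its moments $M_i=\int\sigma\lambda^id\lambda$, which vanish for even $i$. The points have $M_1=2\eta\delta$ and $M_3/M_1=\delta^2$, and (\ref{Apt}) reads $-\frac4{21}M_1^3[1-\delta^2/286+O(\delta^4)]$. The rods have the same $M_1$ but $M_3/M_1=\delta^2+\eta^2$. The higher ratios change only at $O(\delta^6)$. We therefore multiply (\ref{Apt}) by $1-\eta^2/286$. Equations (\ref{balance}) and (\ref{K2}) now give
\begin{equation}
\frac{K_2}{K}=-\frac{S^3}{168}\left[1-\frac{161}{143}S+\frac{2479}{2431}S^2+O(S^3)\right].
\end{equation}

By (\ref{K0}) and (\ref{exact}), $\Lambda(X,0)=\ln(1-K_2/K)+O(X^6)$, where $S=-16X/(1+X)^2$. Expanding in $X$, we arrive at our main result,
\begin{equation}
\boxed{\;
\begin{gathered}
c_{1,0}=c_{2,0}=0,\qquad c_{3,0}=-\frac{512}{21},\\
c_{4,0}=-\frac{879616}{3003},\qquad c_{5,0}=-\frac{171693568}{51051}.
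\end{gathered}\;}
\label{main}
\end{equation}
These are the potential-region coefficients of highest self-force order at 2PN, 4PN, 6PN, 8PN and 10PN. They have no poles, so they do not depend on a subtraction scheme.

To compare with earlier work, we solve (\ref{normal}) at $\varepsilon=0$. In this case $E=\sum_Am_A\cos\vartheta_A$ and $j\equiv J/Gm_1m_2=e^\Lambda/\sin2\alpha$. Stationarity requires $E_{,\beta}\,j_{,\alpha}=E_{,\alpha}\,j_{,\beta}$, which is linear in the masses. Put
\begin{equation}
q=1+B,\qquad \varrho=\frac{2\Lambda_{,B}}{1-t-2t(1+t)\Lambda_{,t}},\qquad \Xi=(1+t)qB\varrho^2 .
\end{equation}
Solving for the mass ratio and substituting in $E$, we get
\begin{equation}
t_0\equiv\frac{1-\gamma}{1+\gamma}=t\,\frac{1-B\Xi}{1-t\Xi},\qquad
B_0\equiv(1-4\nu)t_0=B\,\frac{t_0}{t}\left(\frac{1+tq\varrho}{1+Bq\varrho}\right)^2 .
\end{equation}
Write $\Lambda=\sum_it^i\ell_i(B)$, where $\ell_i$ is a polynomial of degree at most $i$ with $\ell_i(-1)=c_{i,0}$. Given (\ref{main}), Schwarzschild geodesics fix $c_{0,1}=4$ and $c_{0,2}=12$. Thus $\ell_1=4q$ and $\ell_2=12q^2-c_{1,1}qB$. Eliminating $t$ and $B$ yields
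\begin{align}
\ln\big(j\sqrt{1-\gamma^2}\big)={}&4t_0q+t_0^2\left[\ell_2+32qB^2\right]\nonumber\\
&+t_0^3\left[\ell_3+16qB\,(B\ell_2'+48qB^2+18B-2)\right]+O(t_0^4),
\label{jE}
\end{align}
with the right hand side evaluated at $B=B_0$.

Published results are often given in terms of the effective-one-body potential $A=1-2u+\sum a_{ik}u^i\nu^k$ \cite{EOB}, for which $\gamma^2$ is the stationary value of $A(u)(1+j^2u^2)$. Matching to the first line of (\ref{jE}) gives $c_{1,1}=8-8a_{41}$ and
\begin{equation}
a_{31}=2,\qquad a_{41}+a_{52}=-\frac{11}2,\qquad a_{63}=4 .
\end{equation}
This is our first check. The first and last values are the known 2PN and 5PN ones \cite{EOB,BDG}. The middle relation is satisfied by the 3PN value $a_{41}=\frac{94}3-\frac{41}{32}\pi^2$, which is equivalent to the energy of \cite{IF}, together with the 4PN value $a_{52}=-\frac{221}6+\frac{41}{32}\pi^2$ \cite{EOB}.

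The second check is at 6PN. Matching the second line of (\ref{jE}) gives $a_{84}=8a_{52}$, $a_{95}=24$ and
\begin{equation}
a_{51}+a_{62}+a_{73}=-\frac{31}4a_{52}-\frac{81}4-\frac{c_{3,0}}{32}.
\label{sumrule}
\end{equation}
At this order the poles of the other coefficients in $\ell_3$, and the tails that cancel them, add rational and logarithmic terms. They do not affect the terms in $\pi^2$, so we compare those. With $\frac{2275}{512}\pi^2$ for $a_{51}$ \cite{EOB} and $\frac{25911}{256}\pi^2$ for $a_{62}$ \cite{BMMS}, Eq.~(\ref{sumrule}) requires $-\frac{59181}{512}\pi^2$ for $a_{73}$. The coefficient of $\nu^3$ in $e_6$ is
\begin{equation}
\frac{3509}{128}-\frac{1969}{72}a_{41}+\frac{319}{24}a_{52}+\frac{385}{216}a_{51}-\frac{11}2a_{62}+\frac{11}3a_{73},
\end{equation}
so its $\pi^2$ term must be $-\frac{101801645}{110592}\pi^2$. This is exactly the value found by the direct 6PN calculations \cite{AF,Fang}. We have not compared the rational number $c_{3,0}$ with those works, whose energies include radiative terms.

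Finally, we give the binding energy. Let $x\to0$ formally at fixed $\nu x$, so that $B$ is of order one and $t\sim x$. Each radiation mode then costs a factor $GE\Omega$ or $GJ\Omega^2$, both of order $x^{3/2}$, and a conservative effect needs two of them. The first line of (\ref{jE}) is therefore the complete conservative result to its order, independently of any prescription. It fixes the terms $\nu^n$, $\nu^{n-1}$ and $\nu^{n-2}$ of every $e_n$.

To extract them, put $y=1-E^2/M^2$ and $\mathcal G=(1-2y\partial_y)(j\sqrt{y/\nu})$ at fixed $\nu$. The relation $dE=\Omega\,dJ$ becomes $(\nu x)^3=y^3/[(1-y)\mathcal G^2]$. Lagrange inversion gives, for all $n$,
\begin{equation}
e_n=\frac{\nu^n}{n+1}\,[y^n]\left\{(1-y)^{(2n-1)/6}\,\mathcal G^{2(n+1)/3}\right\}+(\text{powers }\nu^{n-3}\text{ and lower}),
\label{en}
\end{equation}
where $[y^n]$ selects a Taylor coefficient and
\begin{align}
\mathcal G={}&1+\frac1\nu\Big(-\frac98y+3y^2\Big)
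+\frac1{\nu^2}\bigg[-\frac{729}{128}y^2+\Big(\frac{2195}{24}-\frac{205\pi^2}{64}\Big)y^3\nonumber\\
&+\Big(-\frac{1547}{12}+\frac{287\pi^2}{64}\Big)y^4+18y^5\bigg].
\end{align}
The only PN input to this formula is the 3PN energy. For $n=3$ it returns all the $\nu$-dependent terms of \cite{IF}. For $n=6$ it gives
\begin{equation}
e_6=\cdots+\Big(-\frac{28754891}{373248}+\frac{272855\pi^2}{124416}\Big)\nu^4+\frac{5159}{248832}\nu^5+\frac{2717}{6718464}\nu^6,
\end{equation}
in agreement with \cite{AF,Fang}, which is our third check. The next order is
\begin{equation}
e_7=\cdots+\Big(\frac{350252357}{17915904}-\frac{533533\pi^2}{2985984}\Big)\nu^5-\frac{79079}{8957952}\nu^6-\frac{55913}{322486272}\nu^7 .
\end{equation}

In summary, the exact action (\ref{exact}) has given two invariant coefficients beyond the 6PN order, $c_{4,0}$ and $c_{5,0}$, and the all-order formula (\ref{en}). These results do not complete the 8PN or 10PN dynamics. By Eq.~(\ref{de}), the potential part of the $\nu^4$ term of $e_8$ is $-\frac5{128}c_{4,0}$ plus terms fixed by lower PN orders. Likewise the $\nu^5$ term of $e_{10}$ is $-\frac{19}{1536}c_{5,0}$ plus such terms. The numerical values of these two terms of the energy thus await the lower-order coefficients, beginning with $c_{3,1}$ at 7PN, and the radiative contributions. They no longer require an eight-loop or a ten-loop calculation, respectively.

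\end{document}
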